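\documentclass{llncs}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{claimx}{Claim}
\renewenvironment{proof}{\noindent{\em Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newcommand{\tlp}{\textsc{$T$-Level Planarity}}
\newcommand{\clp}{\textsc{Clustered-Level Planarity}}
\newcommand{\Cut}{\textsc{Cut}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\drop}{\op{drop}}
\newcommand{\glue}{\op{glue}}
\newcommand{\pack}{\op{pack}}

\title{Proper Clustered-Level Planarity and $T$-Level Planarity\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
\tlp{} and \clp{} are NP-complete, but Angelini {\em et al.} showed that proper instances with $n$ vertices can be decided in $O(n^2)$ and $O(n^4)$ time, respectively. We decide both in $O(n\log n)$ time.
\end{abstract}

\section{Introduction and Overview}

A level graph whose edges only join consecutive levels invites a sweep: keep the feasible orders of the current level, and update them level by level. A PQ-tree can hold these orders as long as each new vertex has a neighbor on the previous level~\cite{dn}. A vertex with no such neighbor can be placed anywhere, and PQ-trees are not closed under this operation. We give a representation that is closed under it and still supports consecutivity constraints. The sweep then runs in near-linear time, even in the presence of clusters.

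A \emph{level graph} $(V,E,\gamma)$ is a simple graph with $n$ vertices and a map $\gamma:V\to\{1,\dots,k\}$, $k\le n$, that gives different values to adjacent vertices. Its \emph{levels} are the sets $V_i=\gamma^{-1}(i)$. It is \emph{proper} if every edge joins consecutive levels. In a \emph{level planar drawing}, $V_i$ lies on the line $L_i$ of equation $y=i$, and the edges are non-crossing $y$-monotone curves. J\"unger, Leipert, and Mutzel~\cite{jlm} test for such a drawing in linear time.

A \emph{cl-graph} $(V,E,\gamma,T)$ also has a rooted tree $T$ with leaf set $V$, whose internal nodes are the \emph{clusters}. We write $V_\mu$ for the set of leaves below a node $\mu$. The \clp{} problem asks for a \emph{cl-planar drawing}. This is a level planar drawing with a simple region for each cluster $\mu$, such that the region encloses exactly the vertices in $V_\mu$, the region boundaries are disjoint, each edge meets each boundary at most once, and each line $L_i$ meets each region in at most one segment. Forster and Bachmaier~\cite{fb} posed the problem and solved it for proper hierarchies with level-connected clusters. Angelini, Da Lozzo, Di Battista, Frati, and Roselli~\cite{addfr} proved it NP-complete and gave an $O(n^4)$-time algorithm for proper instances. Klemz and Rote~\cite{kr} extended the hardness to a constant number of clusters. Other cluster shapes were recently studied by Fink {\em et al.}~\cite{fprs24,fprs26}, who quote the bound of~\cite{addfr} for proper instances as quadratic.

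A \emph{$\mathcal T$-level graph} $(V,E,\gamma,\mathcal T)$ has instead one rooted tree $T_i\in\mathcal T$ with leaf set $V_i$ for each level. The \tlp{} problem asks for a level planar drawing in which the leaves below each node of $T_i$ are consecutive on $L_i$. Wotzlaw {\em et al.}~\cite{wsp} posed it and solved it for levels of bounded size. Angelini {\em et al.}~\cite{addfr} proved it NP-complete. They solved proper instances in $O(n^2)$ time, by a reduction to simultaneous embedding with a connected common graph. Building on~\cite{bfr}, Fink and Rutter~\cite{fr} solve the latter problem in $O(nD)$ time for maximum degree $D$. In the reduction, however, $D$ grows with the size of the largest level, so the worst case remains quadratic.

We give deterministic algorithms with the following guarantees. (1) Proper \tlp{} is decided in $O(n\log\Delta)$ time, where $\Delta\ge2$ bounds the degrees of the graph and of the trees. This is always $O(n\log n)$, and it is linear for bounded degrees, however large the levels are. (2) Proper \clp{} is decided in $O(n\log n)$ time, for any cluster hierarchy. This holds although there may be $\Theta(n^2)$ edge-boundary crossings and $\Theta(n^2)$ cluster-level incidences. To our knowledge these are the first subquadratic bounds for either problem. They answer the first open problem of~\cite{addfr}, and they are optimal up to a logarithmic factor.

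Several ingredients are borrowed. Our representation extends PQ-trees~\cite{bl} and PC-trees~\cite{hm}. Its chains play the role of Q-nodes and are amortized in the same way, and the keys along a chain resemble the meet levels of~\cite{jlm}. Boolean equations between orientations appear in~\cite{br,hjl}. Our dummy leaves adapt the dummy edges of~\cite{addfr}, and weighted trees on heavy paths come from~\cite{st}.

Section~\ref{se:programs} solves an auxiliary problem on cyclic orders. Section~\ref{se:algorithms} reduces both planarity problems to it, and Section~\ref{se:open} lists open problems.

\section{Ordering Programs}\label{se:programs}

A \emph{list} is a cyclic order of a non-empty set of \emph{items}. We write $(u)$ for the list obtained by closing a linear order $u$, and $X+x$ and $X-x$ for adding and removing an element. A \emph{literal} is a Boolean variable or its negation. An \emph{ordering program} is a sequence of the following instructions. They act on disjoint lists, and each one names the lists it uses.
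\begin{itemize}
\item $\op{new}(x)$ creates the list $(x)$.
\item $\op{insert}(x)$ puts a new item at an arbitrary position of a list.
\item $\op{delete}(x)$ removes $x$ from a list with at least two items.
\item $\op{cut}(A)$ takes a non-empty proper subset $A$ of a list. It fails unless the list is $(u\,v)$ for an ordering $u$ of $A$. It replaces the list by $(u\,a)$ and $(b\,v)$, where $a$ and $b$ are new items.
\item $\op{paste}(a,b)$ replaces two lists $(u\,a)$ and $(b\,v)$, with $u$ and $v$ non-empty, by $(u\,v)$.
\item $\op{orient}(x,y,z,\ell)$ takes a list of three items and a literal $\ell$. It fails unless the list is $(x\,y\,z)$ and $\ell=1$, or it is $(y\,x\,z)$ and $\ell=0$.
\item $\op{equate}(\ell,\ell')$ fails unless the two literals have the same value.
\end{itemize}
The \emph{weight} of a cut or paste is $|u|$; other instructions have weight $1$. A program is \emph{feasible} if, for some assignment of the variables and some choice of the insertion positions, no instruction fails. We show how to test feasibility in time nearly linear in the total weight.

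\subsection{Schemes}

A \emph{scheme} $\Sigma$ on a non-empty set $X$ \emph{accepts} some lists on $X$, depending on an assignment of the variables. If $|X|\le2$, the scheme is empty and accepts the only list. Otherwise it consists of a \emph{step} followed by a scheme $\Sigma^-$ on a smaller set. There are three kinds of steps.
\begin{itemize}
\item $\drop(x)$: a list is accepted if $\Sigma^-$ accepts it after $x$ is removed.
\item $\glue(x,y,\ell\to z)$: for each list $(z\,v)$ accepted by $\Sigma^-$, the scheme accepts $(x\,y\,v)$ if $\ell=1$ and $(y\,x\,v)$ if $\ell=0$.
\item $\pack(K,\Sigma'\to z)$, where $2\le|K|<|X|$ and the \emph{inner scheme} $\Sigma'$ is a scheme on $K+z$: the accepted lists are the lists $(u\,v)$ such that $\Sigma'$ accepts $(u\,z)$ and $\Sigma^-$ accepts $(z\,v)$.
\end{itemize}
The items $x$, $y$, and those of $K$ are the \emph{operands} of the step, and $z$ is its \emph{result}. Thus a non-empty scheme is a sequence of steps that reduces $X$ to two \emph{final} items. By induction, a scheme accepts at least one list under every assignment.

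When building a scheme, we omit a drop or glue that would act on a set of only two items. We also omit a pack with no operand, and we read a pack with one operand as a renaming. Such steps impose no condition.

\begin{lemma}\label{le:delete}
Let $\Sigma$ be a scheme on $X$, with $|X|\ge2$, and let $x\in X$. There is a scheme $\Sigma-x$ that, under every assignment, accepts exactly the lists obtained by removing $x$ from those accepted by $\Sigma$.
\end{lemma}
\begin{proof}
If $|X|\le3$, take the empty scheme. Otherwise consider the first step. If it drops $x$, take $\Sigma^-$. If it glues $x$ and $y$, take $\Sigma^-$ with $z$ renamed $y$. If it is a pack with $x\in K$, replace it by $\pack(K-x,\Sigma'-x\to z)$. If it is a pack with $K=X-x$, then $\Sigma$ accepts the same lists as $\Sigma'$ with $z$ renamed $x$, so take $\Sigma'-z$. These cases follow from the definitions by induction.

In all other cases, keep the step and continue with $\Sigma^--x$. For a glue or pack this is correct because removing $x$ commutes with substituting for $z$. For $\drop(y)$ it is correct because a list on $X-x$ and a list on $X-y$ that agree on $X-x-y$ have a common extension.
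\end{proof}

\subsection{Cutting a Scheme}

To make the recursion work, we allow a cut to pass through items. Let $\Sigma$ be a scheme on $X$, with $|X|\ge2$. Partition $X$ into classes $A$, $J$, and $B$, with $A\cup J\ne\emptyset$. Each $j\in J$ is a \emph{junction} and carries a literal $\sigma(j)$, its \emph{side}. If the junctions have pairwise different sides under an assignment, then for orderings $\alpha$ of $A$ and $\beta$ of $B$ we define
\[ W(\alpha,\beta)=(j_0\;\alpha\;j_1\;\beta). \]
Here $j_s$ is the junction with side $s$, and is left out if there is none.

Procedure \Cut{} reads the steps of $\Sigma$ in order. It appends steps to a scheme $\Sigma_A$ on $A+a$ and to a scheme $\Sigma_B$ on $B+b$, and it adds equations between literals to a system $\Phi$. To \emph{reject} is to add a contradictory equation and halt. The sets $X,A,J,B$ always refer to the current items. At the start, and whenever a junction is created, the procedure rejects if $|J|\ge3$ and adds $\sigma(j)=\neg\sigma(j')$ if $J=\{j,j'\}$. It repeatedly uses the first applicable rule below. Rules R3--R7 consume the next step.

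\begin{description}
\item[R1.] If $|A\cup J|=1$, append the remaining steps to $\Sigma_B$, with the item of $A\cup J$ renamed $b$, and stop.
\item[R2.] If $B=\emptyset$ and $|J|\le1$, append the remaining steps to $\Sigma_A$ and stop. The junction is renamed $a$; if there is none, the steps are preceded by $\drop(a)$. Also stop if no step is left, in which case $X$ consists of two junctions.
\item[R3.] If all operands are in $A$, append the step to $\Sigma_A$ and put its result, if any, in $A$. Do likewise for $B$. For a drop of a junction, append nothing.
\item[R4.] Let the step be $\glue(x,y,\ell\to z)$ with $x,y\in J$. Add $\sigma(y)=\ell$ if $A=\emptyset$, add $\sigma(x)=\ell$ if $B=\emptyset$, and reject otherwise. Make $z$ a junction with side $\ell$.
\item[R5.] For any other glue, exchange the operands and negate $\ell$ if needed, so that $(x,y)$ is in $A\times J$, $A\times B$, or $J\times B$. Make $z$ a junction with side $\ell$. If an operand $j$ is a junction, add $\sigma(j)=\ell$. If $x\in A$, append $\glue(x,a,\ell\to a)$ to $\Sigma_A$. If $y\in B$, append $\glue(b,y,\ell\to b)$ to $\Sigma_B$.
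\item[R6.] Let the step be $\pack(K,\Sigma'\to z)$ with $X\setminus K\subseteq B$. Call \Cut{} on $\Sigma'$ with $z$ in class $B$, obtaining $\Sigma'_A$ and $\Sigma'_B$. Append $\pack(A,\Sigma'_A\to x)$ to $\Sigma_A$. Append $\pack((K\cap B)+b,\Sigma'_B\to z)$ and the remaining steps to $\Sigma_B$, and stop. Proceed symmetrically if $X\setminus K\subseteq A$.
\item[R7.] For any other pack, take a new variable $s$. Call \Cut{} on $\Sigma'$ with $z$ a junction of side $\neg s$. In the current call, make $z$ a junction of side $s$. If $K\cap A\ne\emptyset$, append $\pack(K\cap A,\Sigma'_A\to x)$ and $\glue(x,a,s\to a)$ to $\Sigma_A$. If $K\cap B\ne\emptyset$, append $\pack(K\cap B,\Sigma'_B\to y)$ and $\glue(b,y,s\to b)$ to $\Sigma_B$.
\end{description}
In R6 and R7 the items of $K$ keep their classes and sides in the recursive call, and $x$ and $y$ denote the extra items of $\Sigma'_A$ and $\Sigma'_B$.

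\begin{lemma}\label{le:cut}
Fix $\alpha$, $\beta$, and an assignment of the variables that exist before the call. Then $W(\alpha,\beta)$ is defined and accepted by $\Sigma$ if and only if the assignment extends to a solution of the added equations under which $\Sigma_A$ accepts $(\alpha\,a)$ and $\Sigma_B$ accepts $(b\,\beta)$.
\end{lemma}
\begin{proof}
The initial equations say that $W=W(\alpha,\beta)$ is defined. We use induction on the number of steps, including those of inner schemes. Different calls introduce different variables, so their extensions can be combined.

Rules R1 and R2 are immediate, and so is R3 for drops. For the other steps of R3, note that $X\ne A$. Hence a sequence of items of $A$ occurs consecutively in $W$ exactly when it does so in $\alpha$, or equivalently in $(\alpha\,a)$. The same holds for $B$.

In R4 and R5 assume $\ell=1$; the other case is the mirror image. Thus $y$ must immediately follow $x$. In R4, this means that either $\alpha$ is empty and $y=j_1$, or $\beta$ is empty and $x=j_1$. The side of $z$ is then irrelevant. In R5, a junction operand of side $0$ would require $|J|=1$ and one of $A,B$ to be empty, which R1 and R2 exclude. So $y$ immediately follows $x$ exactly when the following hold: a junction operand has side $1$; no other junction has side $1$; $x$ ends $\alpha$ if $x\in A$; and $y$ starts $\beta$ if $y\in B$. The rule imposes these conditions, and $z$ takes the place of $j_1$.

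In R6, the set $K$ is consecutive in $W$ exactly when $\beta=\beta_1v\beta_2$ for an ordering $v$ of $X\setminus K$. Then $\Sigma$ accepts $W$ if and only if $\Sigma'$ accepts $W(\alpha,\beta_1z\beta_2)$ and $\Sigma^-$ accepts $(z\,v)$. By induction, the first condition translates into $\Sigma'_A$ accepting $(\alpha\,x)$ and $\Sigma'_B$ accepting $(\beta_2\,b\,\beta_1\,z)$. This is what the appended steps test.

In R7, consider the two places of $W$ where $j_0$ and $j_1$ stand or would stand. Neither $K$ nor $X\setminus K$ is contained in $A$ or in $B$. Thus, if $K$ is consecutive, each of these two sets contains one of the places, as a junction or as a gap between two of its items. Each then contains exactly one. Suppose that $K$ contains the place of $j_1$. Then $\alpha=\alpha''\alpha'$ and $\beta=\beta'\beta''$, where $\alpha'$ orders $K\cap A$ and $\beta'$ orders $K\cap B$. Further, $\Sigma$ accepts $W$ if and only if $\Sigma'$ accepts $(z\,\alpha'j_1\beta')$ and $\Sigma^-$ accepts $(j_0\,\alpha''z\,\beta'')$. For $s=1$, these are the lists considered by the recursive call and by the rest of the current call, and the appended steps force these factorizations of $\alpha$ and $\beta$. The place of $j_0$ corresponds to $s=0$ in the same way.
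\end{proof}

\subsection{Implementation}

The \emph{size} of a scheme on $X$ is $|X|$ plus the sizes of its inner schemes. A scheme is in \emph{plain form} if every step lists its operands. We will turn $\Sigma$ into $\Sigma_B$ in place, write $\Sigma_A$ in plain form, and then shrink $\Sigma_A$ by the next lemma.

\begin{lemma}\label{le:balance}
A scheme in plain form, of size $N$ and on $r\ge2$ items, can be turned in $O(N+r\log r)$ time into one of size $O(r\log r)$ that accepts the same lists.
\end{lemma}
\begin{proof}
View the scheme as a tree of steps, where a pack has the two subtrees $\Sigma'$ and $\Sigma^-$. Replace each pack with $|X\setminus K|=1$ by its inner scheme, suitably renamed. This takes $O(N)$ time in total. Define the \emph{rank} of a scheme on $X$ as $|X|-2$. A drop or glue lowers the rank by one, and a pack now divides it into two positive parts. Hence a subtree of rank $t$ has $O(t)$ steps.

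The definition of a pack is symmetric under exchanging $K$ with $X\setminus K$ and $\Sigma'$ with $\Sigma^-$. Make the subtree of smaller rank the inner scheme, and list the operands by traversing it. Inner schemes are now nested to depth $O(\log r)$, and those at one depth have total rank less than $r$.
\end{proof}

\paragraph{Stored form.} The steps of a scheme are doubly linked and have increasing integer \emph{keys}. Each inner scheme has its own keys. A pack owns at least $|K|$ consecutive keys and uses the first. An item is linked to its producer, to its consumer, and to its copies in the inner schemes of these two steps. Renaming thus takes constant time.

The glues are partitioned into \emph{chains}. A chain is a sequence $x_0,g_1,x_1,\dots,g_r,x_r$ of items, its \emph{inputs}, alternating with glues. At any moment, the glues already executed group the inputs into \emph{runs}, and each run is one item. Glue $g_i$ joins the run that ends at $x_{i-1}$ to the run that starts at $x_i$. The run of all inputs is the \emph{result} of the chain, and steps outside the chain use no other run. We store only the inputs and the result, and we maintain the following invariant.
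\begin{quote}
The system $\Phi$ implies that all glues of a chain have equal literals, when their operands are read in the same direction along the chain.
\end{quote}
So a chain has one literal for each direction, and the two are complementary. A scheme in plain form is stored by making each glue a chain.

A chain is kept as a cycle of undirected links, closed by a \emph{head} that holds its result. Each glue stores its literal relative to its two links. A chain with no glue is identified with its input. To avoid splitting chains, a glue that is omitted because it joins the two final items stays in its chain as an \emph{idle} glue. It comes after all steps and imposes nothing, and the scheme points to the head of its chain.

We use the potential $c^2N+cC$, where $N$ is the total size of the stored schemes, $C$ is the number of their chains, and $c$ is a large constant. Equations are never withdrawn, so the answer is negative once $\Phi$ is unsatisfiable. It therefore suffices to analyze the execution while $\Phi$ is satisfiable. An execution that exceeds its time bound, or meets a situation excluded by the analysis, rejects.

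\begin{lemma}\label{le:fastdelete}
A stored scheme $\Sigma$ can be turned into $\Sigma-x$ in $O(1)$ amortized time.
\end{lemma}
\begin{proof}
The construction of Lemma~\ref{le:delete} changes only the consumer of $x$, or the last step if $x$ is final. If $x$ is an input of a chain, unlink it together with the earlier of its adjacent glues. If $x$ is final, a last drop or glue is omitted. A last pack is replaced by $\pack(K-y,\Sigma'-z\to y)$ for any $y\in K$, which is equivalent to $\Sigma'-z$. We spend constant time in each scheme visited by the recursion, and each of them loses an item.
\end{proof}

\begin{lemma}\label{le:fastcut}
\Cut{} can be executed in $O(1+|A|\log(|A|+1))$ amortized time. The execution turns the stored scheme $\Sigma$ into $\Sigma_B$, writes $\Sigma_A$ in plain form, and yields a system equivalent to the one prescribed by the rules.
\end{lemma}
\begin{proof}
We describe one call as a sweep that skips most steps. Let $m$ be the initial value of $|A\cup J|$; no rule increases this quantity. If $m=1$, the call is a renaming, so assume $m\ge2$.

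Call the last $m$ steps \emph{late}. Walking backwards, compute the number of items present at each of them. At least $m+2$ items remain after any other step, so there the tests $B=\emptyset$ and $X\setminus K\subseteq A$ are false. We keep a \emph{record} for each current item of $A\cup J$. At late steps we decide the two tests by counting; in particular, we deem $B$ empty when there are no more items than records.

An input of a chain is \emph{marked} when a record reaches it. The record of a run stores the two end inputs of a part of the run, its \emph{core}. These two inputs are marked. The rest of the run, if any, is a \emph{tail} of unmarked inputs at one end of the core. The record knows the direction of the tail, but not its far end. A glue between two cores unites them and keeps their tails. (Two tails can result only from R4 with $A=\emptyset$, after which R1 stops, or from the idle glue.) A tail is created when R5 glues a run without a tail to an item of $B$. From then on:
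\begin{quote}
$(\ast)$ $\Phi$ implies that the side of the junction equals the literal of the chain, read from the core towards the tail.
\end{quote}
This has two consequences. First, gluing another item of $B$ to the tail adds only implied equations, and appends to $\Sigma_B$ a glue with the old literal. We skip such glues, as well as all steps within $B$. Second, each of the following makes $\Phi$ unsatisfiable: applying R5 to the tail and an item of $A$; applying R5 to the opposite end of the run and an item of $B$; and applying R4 at the tail when $B\ne\emptyset$.

A record outside the chains \emph{waits} for the consumer of its item. A record in a chain waits for the earlier of the unexecuted glues next to its core. If there is no such glue, the core is next to the head, and the record \emph{leaves} the chain by moving to its result. Without a tail, it leaves at once. With a tail, it waits for the first step that uses the result, or for the end of the sweep, and leaves then. We reject if two records leave the same chain.

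We examine the awaited steps and the late steps in the order of their keys, and apply the rules. At a glue, an adjacent unmarked input is read as part of an item of $B$, unless $B$ is deemed empty. In that case the input is the far end of a tail, and we identify the operands as follows.
\begin{itemize}
\item If there is one junction, the tail belongs to it.
\item Suppose there are two junctions, and the other adjacent input is unmarked or belongs to a junction without a tail. Then the operands are the two junctions, and the equation of R4 follows from $(\ast)$.
\item Otherwise we reject. Indeed, either a tail is glued to an item of $A$, or the two junctions have tails in the same direction and thus equal sides.
\end{itemize}
A tail glued in this way becomes part of the new core.

When R2, or R6 with $X\setminus K\subseteq A$, copies the remaining steps to $\Sigma_A$, these steps are all late. We keep sweeping to find their operands, adding no equations and treating an item outside $A$ as a junction. If the sweep reaches the idle glue, it updates the records in the same way.

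\begin{claimx}
The sweep follows the rules, or both the sweep and the rules yield an unsatisfiable system.
\end{claimx}
\begin{proof}
The only step that can be misread is a glue that joins a tail to an item of $A\cup J$ while $B\ne\emptyset$. As noted above, the rules then yield an unsatisfiable system. Consider the first such glue, and suppose that the system of the sweep stays satisfiable.

After this glue, the sweep holds two junction records in one chain. Their tails point at each other, and no unexecuted glue lies between them. The count underestimates $|B|$ by one. A third junction, or a second tail for either record, would make the system unsatisfiable. While the two records are in the chain, neither is an operand of a drop or pack, so the call cannot stop before the steps run out. They could be merged only at a glue with two unmarked adjacent inputs, with $B$ deemed empty. But such a glue now joins two items of $B$, so the count for $B$ is positive. Hence both records eventually leave the chain, and the sweep rejects, a contradiction.
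\end{proof}

\begin{claimx}
The stored form of $\Sigma_B$ is obtained with constant work per examined step and per operand that has a record.
\end{claimx}
\begin{proof}
Steps within $B$, and glues that create or extend a tail, keep their keys. The packs of R6 and R7 are modified in place. In R7 the pack loses an operand, so its last key is free for the new glue. All other examined steps are removed.

We collect the glues that involve $b$ in a chain $H$, which initially has the single input $b$. Each junction $j$ owns one end of $H$, and $\Phi$ implies that the literal of $H$ read towards that end is $\sigma(j)$. A junction produced from a junction inherits its end. If any other junction appears while one exists, it takes the free end; this is correct because their sides differ. If it appears while none exists, we close $H$ with a head and start a new chain $H$ from the result.

Rule R7 adds at most one glue and one input, at the end owned by its junction. When a glue $g$ creates a tail, we unlink $g$ from the core and link it to the end owned by the junction. The whole tail, including the part that is glued later, thereby belongs to $H$. All glues previously in $H$ between $b$ and this end have been executed, so $g$ and the skipped glues have the prescribed operands. The invariant holds by $(\ast)$.

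The new end of $H$ is not needed while the tail exists. If the record leaves its chain, that end is read from the head, which is then discarded. If the tail is glued when $B=\emptyset$, that end is the unmarked input next to the glue. In the latter case nothing more is attached to $H$, so we need not know which tail such an input belongs to.

Suppose R1 stops the call, with one record left. If it has no tail, close $H$ and put the result in place of the record's item or core. If it has a tail, put $H$ itself in place of the core: link the end of $H$ that does not lead to a tail, if any, to the remaining neighbor of the core. The invariant again follows from $(\ast)$. At any other stop both ends of $H$ are known, and we close it. Finally, if the stored steps leave only $b$, the last one is a drop or glue on two items, and we omit it.
\end{proof}

It remains to bound the time. Suppose that the call spawns $p$ calls and creates $t$ tails. It examines at most $m$ late steps, and at most $2m$ steps that decrease $|A|$ or $|A\cup J|$. Every other examined step spawns a call or creates a tail. Apart from scheduling, the call thus takes $O(m+p+t)$ time, plus time linear in the size of the inner schemes that it moves whole to $\Sigma_A$. These are put in plain form by executing their steps in order and tracking the two ends of each run; their removal pays for this.

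Every spawned call starts with at least two records, so we can charge one unit of $p$ to its own term $m$. The call shrinks the ground set of its scheme by $m-1\ge m/2$. It absorbs at least $t/2$ chains and creates at most $m+1$. Hence the potential pays for the $O(m+t)$ term.

For scheduling, we keep a heap of the distinct non-late steps awaited by records of $A$. We compare its minimum with the next late step and with the at most two steps awaited by junctions. Consider the sum of $\max(|A|-1,0)$ over all unfinished calls. No rule increases it. A non-late step with an operand in $A$ decreases it, unless the step stops its call or leaves that call with $A=\emptyset$. This exception occurs at most once per call, and at most one step is in the heap when a call stops. So, if $w$ is the initial value of $|A|$ in the outermost call, there are at most $w$ heap insertions beyond two per call. The heaps cost $O(w\log(w+1))$ in total, plus a constant per call.
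\end{proof}

\begin{theorem}\label{th:programs}
The feasibility of an ordering program whose instructions have weights $w_1,\dots,w_q$ can be decided in $O(\sum_i w_i\log(w_i+1))$ time.
\end{theorem}
\begin{proof}
We keep one scheme per list and one system $\Phi$, with the following property. Under an assignment of the program's variables, a tuple of lists can be reached without failure if and only if the assignment extends to a solution of $\Phi$ under which each scheme accepts its list.

For $\op{new}$ we create an empty scheme, and for $\op{equate}$ we add the equation. For $\op{insert}(x)$ we prepend $\drop(x)$. For $\op{paste}(a,b)$ we prepend a pack with result $b$ to the scheme of $(b\,v)$; its inner scheme is the scheme of $(u\,a)$, with $a$ renamed $b$. These operations take amortized time linear in their weight. For $\op{delete}$ we use Lemmas~\ref{le:delete} and~\ref{le:fastdelete}. For $\op{cut}(A)$ we use Lemmas~\ref{le:cut} and~\ref{le:fastcut} with $J=\emptyset$. We apply Lemma~\ref{le:balance} to $\Sigma_A$, whose size is bounded by the time spent writing it, and store the outcome. For $\op{orient}(x,y,z,\ell)$ we call \Cut{} with $A=\{x\}$, $B=\{y\}$, $J=\{z\}$, and $\sigma(z)=\neg\ell$, and then replace the scheme by a single glue of $x$ and $y$ with literal $\ell$.

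Each operation preserves the property. Since a scheme always accepts some list, the program is feasible exactly when the final system is satisfiable. This is a two-coloring problem on the literals, solved in linear time.
\end{proof}

\section{Near-Linear-Time Algorithms}\label{se:algorithms}

We now translate proper instances into ordering programs. We may assume that $|E|\le3n$, that $V_1$ and $V_k$ are non-empty, and that no node of an input tree has exactly one child. Let $E_i$ be the set of edges between $V_i$ and $V_{i+1}$.

To \emph{expand} a vertex $v\in V_i$ in a list is to replace it by its edges in $E_i$, in an arbitrary order. This is done by inserting these edges into a new list and pasting that list at $v$, or by deleting $v$ if there are no such edges. To \emph{collect} a vertex $v\in V_{i+1}$ is the reverse operation. We cut out its edges in $E_i$ and call $v$ the item left in their place, or we insert $v$ if there are no such edges. Both operations have total weight $O(1+\deg v)$.

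\subsection{\tlp}

\begin{lemma}\label{le:tl}
A proper instance of \tlp{} can be turned in $O(n)$ time into an ordering program that is feasible if and only if the instance is positive. The total weight is $O(n)$, and each weight is at most $\Delta$.
\end{lemma}
\begin{proof}
The main list has a permanent item, from which we read it as a linear order. For $i=1,\dots,k$, first collect the vertices of $V_i$. Then visit the internal nodes of $T_i$ bottom-up, and cut out the children of each node, leaving that node in their place. Undo these cuts by pastes in reverse order. Finally, expand the vertices of $V_i$.

The cuts for $T_i$ succeed exactly when the leaves below each of its nodes are consecutive, and the pastes restore the order of $V_i$. The program can pass from an order of $V_i$ to an order of $V_{i+1}$ exactly when $E_i$ has a linear order along which both the lower ends and the upper ends move weakly from left to right. In a level planar drawing, any horizontal line between $L_i$ and $L_{i+1}$ gives such an order. Conversely, if such an order exists, straight edges do not cross.
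\end{proof}

Together with Theorem~\ref{th:programs}, this gives our first result.

\begin{theorem}\label{th:tl}
\tlp{} can be decided for proper instances in $O(n\log\Delta)$ time, and hence in $O(n\log n)$ time.
\end{theorem}

\subsection{\clp}

Here we keep one list per cluster. We can afford neither to visit every cluster on every level, nor to move every edge across every boundary. We first give a combinatorial form of the problem. We then show how to move many edges at once, and finally how to skip long paths of clusters.

A node $\mu$ of $T$ is \emph{active} on level $i$ if $\min\gamma(V_\mu)\le i\le\max\gamma(V_\mu)$. The active nodes form a subtree $T^i$ that contains the root. An \emph{embedding} of a rooted tree orders the children of each node. Two nodes are \emph{unrelated} if neither lies in the subtree of the other. Given an embedding of $T^i$, we write $p<_ip'$ if $p$ and $p'$ are unrelated and $p$ is to the left of $p'$.

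Consider the strip between $L_i$ and $L_{i+1}$. A cluster is \emph{spanning} if it is active on both levels. A \emph{strand} is a pair $(u,v)\in E_i$ with $u\in V_i$, or a pair $(\mu,\mu)$ with $\mu$ spanning. Embeddings of $T^i$ and $T^{i+1}$ are \emph{consistent} if no two strands $(p,q)$ and $(p',q')$ satisfy $p<_ip'$ and $q'<_{i+1}q$.

\begin{lemma}\label{le:char}
A proper cl-graph has a cl-planar drawing if and only if $T^1,\dots,T^k$ have embeddings such that any two consecutive ones are consistent.
\end{lemma}
\begin{proof}
In a cl-planar drawing the regions are nested according to $T$, so their intersections with $L_i$ give an embedding of $T^i$. Represent each strand by a curve across the strip: either the edge, or a curve in the interior of the cluster. The curves of two strands that violate consistency must meet. This is impossible: edges do not cross, unrelated clusters are disjoint, and an edge with both ends outside a region does not enter its interior.

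Conversely, on each $L_i$ draw the vertices as points and the active clusters as strictly nested or disjoint segments, following the embedding. Draw the edges straight, and draw each spanning cluster as the trapezoid between its two segments. By consistency, edges do not cross, the trapezoids of unrelated clusters are disjoint, and an edge with both ends outside a spanning cluster misses its trapezoid. Close each cluster with an isosceles triangle below its first segment and another above its last, all with the same base angle. For a small enough angle, each triangle lies inside the regions of the ancestors, and it avoids the unrelated clusters and the edges with no end on its base. Every region is convex within each strip. So an edge with an end inside a region meets its boundary at most once.
\end{proof}

We represent an embedding by one list per internal node, holding its children in order and then an item for its parent; the root has such an item too. A cut now splits a node into two adjacent nodes, and a paste contracts a tree edge. Both preserve the order of the leaves. We may choose which of the two nodes supplies $u$, so the weight is at most the degree of a node of our choice.

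\begin{lemma}\label{le:lift}
Let a rooted tree $M$ be obtained from a rooted tree $F$ by moving $q$ leaves to ancestors of their parents. Suppose that each of the $r$ internal nodes of $F$ still has one of the leaves below it in $M$. In $O(q+r)$ time we can write cuts and pastes, of total weight $O(q+r)$, that turn an embedding of $F$ into the embedding of $M$ with the same leaf order, and fail exactly when there is none. The same holds from $M$ to $F$.
\end{lemma}
\begin{proof}
A child of $\mu$ in $F$ is \emph{escaping} if some leaf of its subtree is not below $\mu$ in $M$, and is \emph{staying} otherwise. The escaping nodes are found bottom-up from the depths of the new parents of the $q$ leaves. We proceed in four stages.
\begin{enumerate}
\item For each $\mu$ with staying children, split off a child $\mu^\circ$ that adopts them. For the weight, choose $\mu$.
\item Top-down, contract each escaping internal node into its parent, choosing the escaping node. This merges the internal nodes of $F$ into groups. The top node $\rho$ of a group is staying or is the root. The new parent of a moving leaf attached to the group is in the group or is the parent of $\rho$.
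\item In each group, split off its members again, bottom-up. A member $\mu$ adopts $\mu^\circ$ (if it exists), its escaping internal children, and the leaves attached to the group whose new parent is $\mu$. Choose $\mu$. In the end a node $\rho^+$ remains, whose children are $\rho$ and the leaves bound for the parent of $\rho$.
\item Contract each $\rho^+$ into its parent, choosing $\rho^+$; at the root, discard $\rho^+$. Then contract each edge $\mu\mu^\circ$, choosing $\mu$.
\end{enumerate}
The outcome is $M$, and the chosen degrees sum to $O(q+r)$.

Suppose that $M$ has an embedding with the given leaf order. Stage 1 succeeds, since an escaping child between two staying children would separate the leaves below $\mu$ in $M$. Stage 3 succeeds, since the leaves it puts below $\mu$ are exactly those below $\mu$ in $M$. Finally, cuts and pastes are mutually inverse, so the reversed sequence leads from $M$ to $F$.
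\end{proof}

\begin{lemma}\label{le:cl}
A proper instance of \clp{} can be turned in $O(n\log n)$ time into an ordering program that is feasible if and only if the instance is positive. The program consists of $O(n\log n)$ instructions of constant weight, and of further instructions of total weight $O(n)$.
\end{lemma}
\begin{proof}
The program creates an arbitrary embedding of $T^1$ by insertions. For each strip, we give instructions that can lead from an embedding of $T^i$ to exactly the consistent embeddings of $T^{i+1}$. By Lemma~\ref{le:char}, this suffices.

Call a node \emph{local} if it is active on exactly one of the two levels. The \emph{essential} nodes are the root, the local nodes, their parents, and the lowest common ancestors of all of these. Let $r_i$ be their number. A node is local in at most two strips, so $\sum_i r_i=O(n)$.

Any other active node is spanning, and so are its active children. Consistency therefore forces its list to be the same on both levels, and the program will preserve that list. The non-essential nodes with an essential descendant form $O(r_i)$ disjoint paths, the \emph{corridors}. Each corridor lies between a spanning essential node $c$ and the next essential ancestor of $c$. The active children of its nodes, other than $c$ and the corridor's own nodes, \emph{hang} from it. The corridor is \emph{busy} if some edge of $E_i$ has exactly one end in $V_c$.

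Let $h$ hang from a corridor. A strand with both ends in the subtree of the corridor's top node has the same position relative to $h$ on both levels. A strand with no end there has the same position relative to $h$ as relative to $c$. Any other strand is an edge with one end in $V_c$ and one end $v$ outside that subtree. It is consistent with $h$ exactly when $v$ and $h$ lie on opposite sides of $c$. Thus all nodes hanging from a busy corridor must lie on one side of $c$, and then they all impose the same condition. Their descendants, the corridor's own nodes, and the nodes hanging from other corridors impose nothing further.

\begin{claimx}\label{cl:corridor}
With $O(n\log n)$ time and constant-weight instructions over all strips, we can do the following for each busy corridor. Either we find that no node hangs from it, or we require that all hanging nodes lie on one side of $c$ and obtain a literal that tells this side.
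\end{claimx}
\begin{proof}
Call this outcome a \emph{certificate}, and use the same word for subpaths of a corridor. Consider a single node with hanging children. Cut out its parent item together with its child towards $c$, orient the resulting three-item list by a new variable, and paste it back. This gives a certificate for the node. Two certificates are combined by at most one $\op{equate}$.

Decompose $T$ into heavy paths, joining each cluster to a child with the most leaves. Let $\omega(\nu)\ge1$ count the leaves below the other children of $\nu$. Over the clusters of a heavy path, in their order, build a binary tree in which $\nu$ has depth $O(1+\log(\Omega/\omega(\nu)))$, where $\Omega$ is the sum of $\omega$ over the path. Such a tree exists for any positive weights~\cite{gm}. Its nodes define the \emph{canonical} subpaths, of which there are $O(n)$ in total.

A corridor, followed downwards to $c$, leaves a heavy path at $O(\log n)$ nodes. We treat these individually. Its other nodes are covered by $O(\log n)$ canonical subpaths. Indeed, the first and the last heavy path need $O(\log n)$ each. On any other heavy path, the corridor runs from the top to a node $\nu$ and needs $O(1+\log(\Omega/\omega(\nu)))$ subpaths. These terms telescope, since the next heavy path has total weight at most $\omega(\nu)$.

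We compute the certificate of a canonical subpath on demand from those of its two halves, and keep it. It stays valid until one of its nodes is essential, since the lists involved do not change before then. At the start of a strip, for each essential node we discard the certificates of the $O(\log n)$ canonical subpaths that contain it. Hence $O(n\log n)$ certificates are computed in total.
\end{proof}

After applying Claim~\ref{cl:corridor}, we work with \emph{reduced} versions of $T^i$ and $T^{i+1}$. A busy corridor with hanging nodes becomes one spanning node, whose children are $c$ and a new spanning leaf. We create its list and orient it by the literal of the claim. Every other corridor is bypassed. An active child of an essential node that has no essential node in its subtree is regarded as a spanning leaf; this requires no work. By the discussion above, it remains to enforce consistency of the reduced trees.

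Call a spanning essential cluster \emph{bare} if it has no spanning child and no edge of $E_i$ has both ends in it. The program continues in three phases.
\begin{enumerate}
\item Top-down, contract the local clusters of level $i$ into their spanning ancestors. Expand the vertices of $V_i$, and insert a dummy leaf into each bare cluster. Call the resulting tree $F$, and define $F'$ in the same way from level $i+1$ and $E_i$.
\item Let $M$ be obtained from $F$, or equally from $F'$, by moving each edge to the lowest common ancestor of its ends. Pass from $F$ to $M$ and from $M$ to $F'$ by Lemma~\ref{le:lift}. The dummies ensure that each internal node has a leaf below it in $M$.
\item Reverse phase 1 for level $i+1$. That is, delete the dummies, collect each vertex of $V_{i+1}$ in the list of its lowest spanning ancestor, and split off the local clusters bottom-up.
\end{enumerate}
Afterwards we discard the lists of the nodes that replaced corridors.

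The trees $F$, $M$, and $F'$ have the same leaves, which we call \emph{tokens}. Each token stands for a strand: an edge, a spanning leaf, or the bare cluster of a dummy. A linear order $\lambda$ of the tokens \emph{agrees} with level $i$ if $(p,q)$ precedes $(p',q')$ whenever $p<_ip'$. Agreement with level $i+1$ is defined by $q<_{i+1}q'$.

The choices in phase 1 are the order of the edges at each vertex and the position of each dummy within its cluster. They concern exactly the pairs of tokens that $<_i$ does not compare. So phase 1 can produce exactly the leaf orders that agree with level $i$. Likewise, phases 2 and 3 can lead from a leaf order $\lambda$ to exactly the embeddings on level $i+1$ with which $\lambda$ agrees. Correctness thus follows from the next claim.

\begin{claimx}
Embeddings of the two reduced trees are consistent if and only if some order of the tokens agrees with both levels.
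\end{claimx}
\begin{proof}
For each strand $(p,q)$, some token has its ends in the subtrees of $p$ and $q$. So two strands that violate consistency give two tokens that do, and then no order agrees with both levels.

Conversely, assume consistency. Order the edges by their lower ends, breaking ties by their upper ends. This order agrees with both levels. The other tokens stand for pairwise unrelated clusters, which have the same order on both levels. Let $\mu$ be one of them. No edge has both ends in $\mu$. So each edge has an end to the left of $\mu$ or an end to the right of $\mu$, and by consistency not both. An edge $e$ of the first kind precedes an edge $f$ of the second kind: on a level where $e$ is to the left of $\mu$, the end of $f$ is in $\mu$ or to its right. Insert the token of $\mu$ between the two kinds. If $\mu$ is to the left of $\mu'$, every edge to the left of $\mu$ is also to the left of $\mu'$. Hence these insertions can respect the order of the clusters.
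\end{proof}

The three phases have total weight $O(r_i+|E_i|)$. The essential nodes, the ends of the corridors, and the busy corridors are found in $O((r_i+|E_i|)\log n)$ time, by sorting in preorder and computing lowest common ancestors along heavy paths. Summing over the strips completes the proof.
\end{proof}

\begin{theorem}\label{th:cl}
\clp{} can be decided for proper instances in $O(n\log n)$ time.
\end{theorem}
\begin{proof}
Build the program of Lemma~\ref{le:cl} and apply Theorem~\ref{th:programs}. The instructions of constant weight cost $O(n\log n)$ in total. The others have total weight $O(n)$, so they cost $O(n\log n)$ as well.
\end{proof}

\section{Open Problems}\label{se:open}

We leave three questions.
\begin{enumerate}
\item Can the logarithmic factor be removed? It arises from Lemma~\ref{le:balance}, from the heaps in Lemma~\ref{le:fastcut}, and, for clusters, from Claim~\ref{cl:corridor}.
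\item Our algorithms decide whether a drawing exists. Can the vertex orders of a drawing be reported within the same bounds?
\item Schemes handle constraints that arrive in a sequence. Can they be extended to constraints arranged in a tree, so as to speed up the algorithms for \textsc{Clustered Planarity} in~\cite{bfr,fr}?
\end{enumerate}

\end{document}
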